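\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hinge}{\mathcal{L}}

\begin{document}

\title{Pattern recognition from two statistical scales:\\ the exact minimax error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a learning algorithm can separate two classes of histograms, given only the ratio $\theta$ of the mean fluctuation within the classes to the distance between their means. For five standard distances we find the large-sample limit of the best worst-case error, averaged over training samples. For the $L^1$ and $L^2$ norms it is $\min(\theta,1)/2$, whatever the number of bins, and a Support Vector Machine attains it. For the $L^\infty$ norm, with no limit on the number of bins, it is $\theta/2$ below $\theta=1/2$ and then jumps to $1/2$. The $\chi^2$ distance obeys a continuous law, while the Jeffreys divergence gives no guarantee that is uniform in the number of bins. We deduce which image resolution is optimal, and how to select it from the data.
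\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Histograms are among the simplest descriptors of an image, and they are a common input for Support Vector Machines (SVM) \cite{Cortes,Chapelle}. Before training such a machine, one would like to know from a few statistics of the data how well it can perform. Colangeli, Rugiano and Pasero \cite{CRP} proposed two statistics for this purpose: the mean fluctuation of the histograms within a class, and the distance between the mean histograms of two classes. On a set of x-ray images of hazelnuts, they observed that the resolution which best separates these scales also minimizes the error of an SVM averaged over training samples. Their evidence is numerical, and gives no formula linking the scales to the error.

Rigorous links are known when fluctuations are measured by Euclidean second moments. Worst-case errors for known means and covariances were studied in \cite{Lanckriet}, and the sharp bound on the overlap of two laws on the line is due to Nishiyama \cite{Nishiyama}. For learning from samples, the error of the nearest-centroid rule was bounded by a ratio of variance to squared distance in \cite{Galanti}. Luthra, Salunkhe and Galanti \cite{Luthra} recently obtained the optimal leading constant for that rule. Beyond Hilbert spaces, Ashlagi, Livni, Moran and Waknine \cite{Ashlagi} found sharp thresholds for learnability in metric spaces, for classes separated by a margin. Minimax results are also available when histograms fluctuate only through sampling noise \cite{GP}. None of these settings covers the scales of \cite{CRP}, which are first moments of mostly non-Euclidean distances, for classes that may overlap and are otherwise arbitrary.

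Here we solve the minimax problem for these scales, for all five distances used in \cite{CRP}. In Sec.~\ref{sec:stat} we state the solution, prove the lower bounds and identify the optimal resolution. In Sec.~\ref{sec:svm} we construct learning rules that match the lower bounds. Section~\ref{sec:conc} discusses the scope of the results. In short:
\begin{itemize}
\item We obtain the exact limiting minimax error as a function of the ratio of the scales, with finite-sample bounds and no assumption on the shape of the classes.
\item We show that the distances are not interchangeable. With many bins, $L^1$, $L^2$ and $\chi^2$ lose nothing, $L^\infty$ undergoes a discontinuous transition, and the Jeffreys ratio becomes uninformative.
\item We prove that the optimal resolution is governed by the \emph{arithmetic} mean of the two fluctuations. The geometric mean used in \cite{CRP} can select a resolution at which recognition is almost impossible.
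\end{itemize}

\section{Two classes of random histograms: a statistical approach}
\label{sec:stat}

A histogram with $k\ge2$ bins is a probability vector $x=(x(1),\dots,x(k))$, and a class is any probability law on such vectors. Let $X$ and $Y$ be drawn from the classes $A$ and $B$, with means $\mu_A$ and $\mu_B$. The distance $D(x,y)$ is the $L^1$, $L^2$ or $L^\infty$ norm of $x-y$, or else $\sum_j\delta(x(j),y(j))$ with
\[
\delta(u,v)=\frac{(u-v)^2}{u+v}\quad(\chi^2),\qquad
\delta(u,v)=(u-v)\log\frac uv\quad(\text{Jeffreys}),
\]
and $\delta(0,0)=0$. For the norms we set $\delta(u,v)=|u-v|$. Each $\delta$ is convex in either argument and homogeneous of degree one. The scales are
\[
d_A=\E D(X,\mu_A),\qquad d_B=\E D(Y,\mu_B),\qquad \Delta=D(\mu_A,\mu_B).
\]
For $\theta>0$, the pair $(A,B)$ has \emph{ratio at most $\theta$} if $0<\Delta<\infty$ and
\begin{equation}
\frac{d_A+d_B}{2\Delta}\le\theta. \label{ratio}
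\end{equation}

A learning rule, possibly randomized, receives $N$ independent histograms from each class and returns a classifier. Its error $\Psi$ is the mean of the two probabilities of misclassification, so that guessing gives $\Psi=1/2$. We write $\langle\Psi\rangle$ for the average over training samples, and study
\[
\Psi^*_{N,k}(\theta)=\inf_{\text{rules}}\ \sup_{(A,B)\text{ of ratio at most }\theta}\langle\Psi\rangle .
\]

The answer involves a function $\Lambda$ which describes a single bin. For $0<\alpha<1$, consider a variable of mean $m$ which equals $z$ with probability $\alpha$ and $(m-\alpha z)/(1-\alpha)$ otherwise. Its fluctuation is
\[
c_\alpha(z,m)=\alpha\,\delta(z,m)+(1-\alpha)\,\delta\Big(\frac{m-\alpha z}{1-\alpha},m\Big).
\]
Define
\begin{equation}
r(\alpha)=\inf\frac{c_\alpha(z,a)+c_\alpha(z,b)}{2\delta(a,b)},\qquad
\Lambda(\theta)=\frac12\sup\{\alpha\in(0,1):r(\alpha)\le\theta\}, \label{Lambda}
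\end{equation}
where the infimum is over $0\le\alpha z\le a\le z\le b$ with $0<\delta(a,b)<\infty$. Three-point configurations also solve the variance problem in \cite{Nishiyama}. For the norms, $c_\alpha(z,m)=2\alpha|z-m|$, so $r(\alpha)=\alpha$ and
\[
\Lambda(\theta)=\tfrac12\min(\theta,1).
\]

\begin{theorem}\label{main}
Let $N\ge5$, $n=\lfloor (N-1)/2\rfloor$, $k\ge2$ and $\theta>0$. The following hold with a universal constant $C$.
\begin{enumerate}
\item[(a)] For all five distances, $\Lambda(\theta)\le\Psi^*_{N,k}(\theta)\le\Lambda(\theta)+C\sqrt{(\log k)/N}$.
\item[(b)] For $L^1$, $L^2$ and $\chi^2$, $\Psi^*_{N,k}(\theta)\le\Lambda(\theta)+C\sqrt{(\log N)/N}$.
\item[(c)] For $L^\infty$, and indeed for every norm, if $\theta<1/2$ then
\[
\Psi^*_{N,k}(\theta)\le\theta/2+(2\theta)^n+C\sqrt{(\log N)/N}.
\]
\item[(d)] Let $k\ge4$, $K=\lfloor k/2\rfloor$ and $\beta=\frac12\big(1-\sqrt{2^{2N+1}/K}\big)$. Then $\Psi^*_{N,k}(\theta)\ge\min(2\theta,1)^{2N+1}\beta$ for $L^\infty$, and $\Psi^*_{N,k}(\theta)\ge\beta$ for the Jeffreys divergence.
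\end{enumerate}
The rules attaining the upper bounds need no knowledge of $\theta$ or $\Delta$.
\end{theorem}

The resulting limits are listed in Tab.~\ref{tab}. For $L^\infty$ with $k\ge e^{2N}$, the error jumps from $1/4$ to $1/2$ when $d_A+d_B$ reaches $\Delta$. By (c) and (d), the jump takes place in a window of values of $\theta$ whose width is of order $1/N$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
distance & $\log k=o(N)$ & $k\ge e^{2N}$\\ \hline
$L^1$, $L^2$ & $\min(\theta,1)/2$ & $\min(\theta,1)/2$\\
$\chi^2$ & $\Lambda(\theta)$ & $\Lambda(\theta)$\\
$L^\infty$ & $\min(\theta,1)/2$ & $\theta/2$ if $\theta<1/2$, \ $1/2$ if $\theta\ge1/2$\\
Jeffreys & $\Lambda(\theta)$ & $1/2$
\end{tabular}
\caption{Limit of $\Psi^*_{N,k}(\theta)$ as $N\to\infty$. The function $\Lambda$ is given by (\ref{Lambda}), with the corresponding $\delta$.}
\label{tab}
\end{table}

\paragraph{A single bin}
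With $\kappa=\alpha/(1-\alpha)$ we have
\[
c_\alpha(z,m)/\alpha=\delta(z,m)+\delta(m+\kappa(m-z),m)/\kappa,
\]
which is nondecreasing in $\kappa$ by convexity. The domain of the infimum in (\ref{Lambda}) shrinks as $\alpha$ grows. Hence
\begin{equation}
r(\alpha)/\alpha\ \text{ is nondecreasing},\qquad \Lambda(\theta)/\theta\ \text{ is nonincreasing}. \label{mono}
\end{equation}
Since $\Lambda$ is nondecreasing, it is also continuous.

A \emph{score} is a real function $f$ of the histogram. Assigning $x$ to $B$ when $f(x)>t$ gives the error
\[
\Psi(f,t)=\tfrac12\big[\Prob(f(X)>t)+\Prob(f(Y)\le t)\big].
\]
Put $e(f)=\inf_t\Psi(f,t)$. This is at most $1/2$ and does not depend on how ties are assigned. Let $\Delta_j=\delta(\mu_A(j),\mu_B(j))$, and let $d_j$ be the mean of $\E\delta(X(j),\mu_A(j))$ and $\E\delta(Y(j),\mu_B(j))$.

\begin{lemma}\label{onebin}
If $0<\Delta_j<\infty$ and $d_j\le\theta\Delta_j$, then one of the scores $f(x)=\pm x(j)$ has $e(f)\le\Lambda(\theta)$.
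\end{lemma}

\begin{proof}
Let $U=X(j)$ and $V=Y(j)$ have means $a$ and $b$ and quantile functions $Q_U$ and $Q_V$. By symmetry assume $a<b$, and take $f(x)=x(j)$. Let $0<\alpha<2e(f)$. For $0<s<\alpha$ we have $Q_U(1-\alpha+s)\ge Q_V(s)$. Otherwise the threshold $t=Q_U(1-\alpha+s)$ would give $2\Psi(f,t)<(\alpha-s)+s$. Therefore
\[
z_A:=\frac1\alpha\int_{1-\alpha}^1Q_U\ \ge\ z_B:=\frac1\alpha\int_0^\alpha Q_V .
\]
Also $\alpha z_A\le a\le z_A$ and $z_B\le b$. So $z=\max(a,z_B)$ satisfies $a\le z\le z_A$, $z_B\le z\le b$ and $\alpha z\le a$.

Jensen's inequality, applied on the two ranges of quantiles of each variable, gives $\E\delta(U,a)\ge c_\alpha(z_A,a)$ and $\E\delta(V,b)\ge c_\alpha(z_B,b)$. The function $c_\alpha(\cdot,m)$ is convex, nonnegative and zero at $m$, so we may replace $z_A$ and $z_B$ by $z$. Thus $r(\alpha)\le d_j/\Delta_j\le\theta$ for every $\alpha<2e(f)$.
\end{proof}

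\paragraph{Distances of Hilbert type}
For $L^1$, $L^2$ and $\chi^2$ there is a map $\Phi$ into a Hilbert space with $D(x,y)=\|\Phi(x)-\Phi(y)\|^2$. For the two norms this is classical \cite{Schoenberg}. For $\chi^2$, map the value $u$ of each bin to the function $t\mapsto\sqrt2\,ue^{-tu}$ in $L^2(0,\infty)$. This also covers the $\chi^2$ sum over any subset of the bins. Define
\begin{equation}
s(x)=\frac{\Delta+D(x,\mu_A)-D(x,\mu_B)}{2\Delta}
=\frac{\langle\Phi(x)-\Phi(\mu_A),\Phi(\mu_B)-\Phi(\mu_A)\rangle}{\Delta}. \label{s}
\end{equation}
By Jensen's inequality, $\E D(X,\mu_B)\ge\Delta$ and $\E D(Y,\mu_A)\ge\Delta$. Hence
\begin{equation}
\E s(X)\le\frac{d_A}{2\Delta},\qquad \E[1-s(Y)]\le\frac{d_B}{2\Delta}. \label{means}
\end{equation}
By the Cauchy--Schwarz inequality, $\E s(X)^2\le d_A/\Delta$ and $\E(1-s(Y))^2\le d_B/\Delta$. So, under (\ref{ratio}) and for any coupling of $X$ and $Y$, the variable $Z=s(Y)-s(X)$ satisfies
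\begin{equation}
\E Z\ge1-\theta,\qquad \operatorname{Var}Z\le\E(1-Z)^2\le4\theta,\qquad Z^2\le D(X,Y)/\Delta. \label{Z}
\end{equation}

We can now describe $\Lambda$ for the two divergences. For $\chi^2$, $\Lambda(\theta)=1/2$ when $\theta\ge1$, and
\begin{equation}
\max\Big\{\frac{\theta}{1+\theta},\frac{2\theta}{1+4\theta}\Big\}\le\Lambda(\theta)\le\frac{2\theta}{(1+\theta)^2}<\frac12
\qquad(0<\theta<1). \label{chi}
\end{equation}
Indeed, the triple $(z,a,b)=(0,0,1)$ gives $r(\alpha)\le\alpha/(2-\alpha)$. The triple $(1,1-\tau,1+\tau)$, with $\tau\to0$, gives $r(\alpha)\le\alpha/(4-4\alpha)$. For the upper bound, take a triple whose quotient in (\ref{Lambda}) is at most $\theta'<1$, and couple the two variables so that both equal $z$ with probability $\alpha$. Cantelli's inequality and (\ref{Z}) give $\alpha\le\Prob(Z\le0)\le4\theta'/(1+\theta')^2$. Now let $\theta'\downarrow\theta$.

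For the Jeffreys divergence, normalize $z=1$ and put $t=\log(1/a)$. Since $a\ge\alpha$,
\[
(1-a)\log b\le t(b-1)\le(b-1)\log b+t(e^t-1)\le\delta(1,b)+\delta(1,a)/\alpha .
\]
Therefore
\[
\delta(a,b)=\delta(1,a)+\delta(1,b)+(1-a)\log b+t(b-1)\le\frac3\alpha\,[\delta(1,a)+\delta(1,b)].
\]
Thus $r(\alpha)\ge\alpha^2/6$ and $\Lambda(\theta)\le\sqrt{3\theta/2}$. The two Jeffreys entries of Tab.~\ref{tab} are therefore far apart for small $\theta$.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(a)]
Let $r(\alpha)<\theta$, and choose a triple whose quotient is below $\theta$. Let $U$ and $V$ be the corresponding two-valued variables, of means $a$ and $b$. For small $\tau>0$, set
\[
X=(\tau U,1-\tau U,0,\dots,0),\qquad Y=(\tau V,1-\tau V,0,\dots,0).
\]
For the norms, the ratio of this pair equals the quotient. For the divergences, the first bin contributes $\tau$ times the scales of $U$ and $V$. The second adds $O(\tau^2)$ to the fluctuations and a nonnegative amount to $\Delta$. So the ratio is below $\theta$ for small $\tau$. The classes share an atom of mass $\alpha$, so every classifier has error at least $\alpha/2$. By (\ref{mono}), $\alpha/2$ can be taken arbitrarily close to $\Lambda(\theta)$.
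\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
We hide one informative bin among many irrelevant ones, and use the second moment method \cite{Ingster}. Choose $j_0$ uniformly in $\{1,\dots,K\}$. A vector $\xi\in\{-1,1\}^K$ has $\xi(j_0)=-1$ in class $A$ and $\xi(j_0)=1$ in class $B$. Its other entries are independent fair signs.

The training vectors and a test vector form a $(2N+1)\times K$ array. Fix the class of the test vector and average over $j_0$. The density of the array with respect to the uniform law is then
\[
\frac{2^{2N+1}}K\sum_{j=1}^K\mathbf 1\{\text{column $j$ equals the column of class labels}\}.
\]
Its variance is less than $2^{2N+1}/K$, so this law is within $\frac12\sqrt{2^{2N+1}/K}$ of the uniform law in total variation. This holds for either class of the test vector. Hence the error of any rule, averaged over $j_0$, is at least $\beta$. We now turn the sign vectors into histograms, adding empty bins where necessary.

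For $L^\infty$, use $(\mathbf 1+\xi,\mathbf 1-\xi)/(2K)$. Then $d_A=d_B=1/(2K)$ and $\Delta=1/K$, which settles $\theta\ge1/2$. If $\theta<1/2$, replace each histogram by its class mean independently with probability $1-2\theta$. The ratio becomes $\theta$. With probability $(2\theta)^{2N+1}$ nothing in the array is replaced, and conditionally on this event the error is at least $\beta$.

For the Jeffreys divergence, put $U(j)=e^{-T}$ if $\xi(j)=-1$, and $U(j)=1$ otherwise. In class $B$, independently with probability $q$, raise $U(j_0)$ to a value $H>1$. A positive variable $W$ satisfies $\E\delta(W,\E W)=\operatorname{Cov}(W,\log W)$. So each bin $j\ne j_0$ has fluctuation at most $T/4$ and contributes nothing to $\Delta$. Bin $j_0$ has fluctuation $0$ in $A$ and at most $q(H-1)\log H$ in $B$. It contributes
\[
\delta\big(e^{-T},1+q(H-1)\big)\ge q(H-1)T
\]
to $\Delta$. The ratio is therefore at most
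\[
\frac K{4q(H-1)}+\frac{\log H}{2T},
\]
which is below $\theta$ if we first choose $H$ large and then $T$ large. As in the previous proof, this remains true for the histogram $(\tau U,1-\tau\sum_jU(j))$ when $\tau$ is small. With probability at least $(1-q)^{N+1}$ no entry is raised, and the data are then a relabelling of the sign array. So $\Psi^*_{N,k}(\theta)\ge(1-q)^{N+1}\beta$ whenever $\beta\ge0$. Let $q\to0$.
\end{proof}

In these last examples the two classes are disjoint. The obstruction lies entirely in learning them.

\paragraph{The optimal resolution}
Suppose that every image yields a histogram, with at most $k$ bins, at each resolution $\epsilon$ in a finite set $\mathcal R$. In \cite{CRP}, $\epsilon$ is the width of a cropping window. No relation between the resolutions is assumed.

\begin{theorem}\label{res}
Let the ratio at resolution $\epsilon$ be at most $\theta(\epsilon)$, and let $\epsilon^*$ minimize $\theta(\epsilon)$. For $L^1$, $L^2$ and $\chi^2$, a rule that is not told the numbers $\theta(\epsilon)$ achieves
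\[
\langle\Psi\rangle\le\Lambda(\theta(\epsilon^*))+C\sqrt{\log(N|\mathcal R|)/N}.
\]
For $L^\infty$ and Jeffreys the same holds with $\log(k|\mathcal R|)$ in place of $\log(N|\mathcal R|)$. No rule has worst-case error below $\Lambda(\theta(\epsilon^*))$, even if it combines all resolutions.
\end{theorem}

For the last assertion, take the example in the proof of Theorem \ref{main}(a) with $\theta=\theta(\epsilon^*)$, and use the same histogram at every resolution. The upper bound is proved in Sec.~\ref{sec:svm}.

Thus the quantity to maximize is $\Delta/(d_A+d_B)$. The index $\Delta/\sqrt{d_Ad_B}$ of \cite{CRP} admits no such guarantee. At one resolution, use the example above with $(z,a,b)=(1,1,2)$ and $\alpha$ close to $1$. Then $d_A=0$ and the index is infinite, yet every classifier has error at least $\alpha/2$. The index prefers this resolution to one at which the classes are disjoint and both fluctuate.

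\section{Support Vector Machines and related learning rules}
\label{sec:svm}

Every rule in this Section has two stages. It first builds a finite list of scores from independent training histograms $X_0,X_1,\dots,X_n$ and $Y_1,\dots,Y_n$. It then chooses the score and threshold with the smallest empirical error on $n$ further histograms from each class. The list always contains the zero score. The second stage is controlled by a standard estimate.

\begin{lemma}\label{select}
If the list has at most $M$ scores, then
\[
\langle\Psi\rangle\le\E\min_{f\text{ in the list}}e(f)+\sqrt{\frac{1+\log4M}{2n}} .
\]
\end{lemma}

\begin{proof}
Condition on the list. An empirical distribution function based on $n$ points deviates from the true one by more than $u$, in supremum norm, with probability at most $2e^{-2nu^2}$ \cite{Massart}. The largest deviation $W$ over the scores and the two classes thus satisfies $\Prob(W>u)\le4Me^{-2nu^2}$. Integration gives $\E W^2\le(1+\log4M)/(2n)$. The chosen classifier has error at most $W$ plus the empirical error of any fixed pair $(f,t)$. The latter has mean $\Psi(f,t)$.
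\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(a)]
Some bin has $\Delta_j>0$ and $d_j\le\theta\Delta_j$. For the divergences this follows from $\sum_jd_j\le\theta\sum_j\Delta_j$. For the norms it follows from
\[
\|(d_j)_j\|\le\tfrac12(d_A+d_B)\le\theta\|(\Delta_j)_j\|,
\]
where the first step is Jensen's inequality. List the scores $\pm x(j)$ and apply Lemmas \ref{onebin} and \ref{select}.
\end{proof}

To remove the dependence on $k$, we need to know that the training set reveals the order of magnitude of $\Delta$. Put $\eta=5\sqrt{(\log n)/n}$ and $D^*=\max_{1\le i\le n}D(X_i,Y_i)$.

\begin{lemma}\label{visible}
Let $D$ be $L^1$, $L^2$, or the $\chi^2$ sum over a subset of the bins, and let the ratio be at most $\theta\le1-\eta$. Each of the inequalities $D^*\ge\Delta/n$ and $D^*\le9n^2\Delta$ fails with probability at most $1/n$.
\end{lemma}

\begin{proof}
By (\ref{Z}) and Cantelli's inequality, $\Prob(Z>\eta/2)\ge\eta^2/17$. On this event $D(X,Y)\ge\eta^2\Delta/4\ge\Delta/n$. It fails for all $n$ pairs with probability at most $e^{-n\eta^2/17}\le1/n$. Since $\sqrt D$ obeys the triangle inequality, $\E D(X,Y)\le3(d_A+\Delta+d_B)\le9\Delta$. Markov's inequality and a union bound give the second claim.
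\end{proof}

For the distances in Theorem \ref{main}(b) we have $\Lambda(\theta)\ge\min(\theta,1)/2$. If $\theta>1-\eta-1/n$, that statement follows from Lemma \ref{select} and $e(f)\le1/2$, because our lists will have size polynomial in $n$. In proving it we may therefore assume $\theta+1/n\le1-\eta$.

\paragraph{The SVM for $L^1$ and $L^2$}
The hinge risk of a score is
\[
\hinge(f)=\tfrac12\big[\E f(X)_++\E(1-f(Y))_+\big].
\]
Integrating the tail probabilities gives
\begin{equation}
e(f)\le\int_0^1\Psi(f,t)\,dt\le\hinge(f). \label{hinge}
\end{equation}
For a scale parameter $S>0$, use the features $\Xi(x)=\big(1,(\Phi(x)-\Phi(X_0))/\sqrt S\big)$. They define the distance kernel \cite{Scholkopf}
\[
\langle\Xi(x),\Xi(y)\rangle=1+\frac{D(x,X_0)+D(y,X_0)-D(x,y)}{2S}.
\]
Write $f_w=\langle w,\Xi\rangle$ and $\ell_i(w)=\frac12[f_w(X_i)_++(1-f_w(Y_i))_+]$. The soft-margin SVM returns $\hat f_S=f_{\hat w}$, where $\hat w$ minimizes
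\[
\frac1n\sum_{i=1}^n\ell_i(w)+\lambda\|w\|^2,\qquad\lambda=n^{-1/2}.
\]

\begin{proposition}\label{svm}
For $L^1$ and $L^2$, if the ratio is at most $\theta\le1$ and $\Delta\le S\le2\Delta$, then $\E\hinge(\hat f_S)\le\theta/2+8/\sqrt n$.
\end{proposition}

\begin{proof}
We use the stability argument of Bousquet and Elisseeff \cite{BE}. Condition on $X_0$. The loss $\ell_i$ is Lipschitz with constant $g_i=\frac12(\|\Xi(X_i)\|+\|\Xi(Y_i)\|)$. Replace the $i$-th pair by an independent copy, with constant $g_i'$, and call the new minimizer $\hat w'$. Adding the strong convexity inequalities for the two objectives gives
\[
2\lambda\|\hat w-\hat w'\|^2\le(g_i+g_i')\|\hat w-\hat w'\|/n .
\]
Hence
\[
\E[\hinge(\hat f_S)-\ell_i(\hat w)]=\E[\ell_i(\hat w')-\ell_i(\hat w)]\le\frac{\E g_i(g_i+g_i')}{2\lambda n}\le\frac{\E g_i^2}{\lambda n}.
\]
Compare $\hat w$ with any $w$ that depends only on $X_0$, and average over $X_0$:
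\begin{equation}
\E\hinge(\hat f_S)\le\E\hinge(f_w)+\frac1{\sqrt n}\Big(\E\|w\|^2+1+\frac{\E D(X,X_0)+\E D(Y,X_0)}{2S}\Big). \label{oracle}
\end{equation}

Choose $w=\big(s(X_0),\sqrt S(\Phi(\mu_B)-\Phi(\mu_A))/\Delta\big)$, so that $f_w=s$ by (\ref{s}). Since $D$ is a metric, $0\le s\le1$. So (\ref{means}) gives $\hinge(s)\le\theta/2$, and $\|w\|^2\le1+S/\Delta\le3$. Finally,
\[
\E D(X,X_0)+\E D(Y,X_0)\le2d_A+(\Delta+d_A+d_B)\le7\Delta. \qedhere
\]
\end{proof}

By (\ref{hinge}), this single SVM, with its threshold drawn uniformly from $[0,1]$, is within $8/\sqrt n$ of the minimax error in any dimension.

\begin{proof}[Proof of Theorem \ref{main}(b) for $L^1$ and $L^2$]
List the scores $\hat f_S$ for all integer powers $S$ of $2$ in $[D^*/(9n^2),2nD^*]$. There are at most $1+\log_2(18n^3)$ of them. Let $S_0$ be the power of $2$ in $[\Delta,2\Delta)$, which is not random. By Lemma \ref{visible}, $\hat f_{S_0}$ is listed with probability at least $1-2/n$. Thus $\E\min e(f)\le\theta/2+8/\sqrt n+1/n$, and Lemma \ref{select} applies.
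\end{proof}

The same machine can be compared directly with the variance bounds. Take $D(x,y)=\|x-y\|_2^2$, so that $\Phi$ is the identity and $\Delta=\|\mu_B-\mu_A\|_2^2$. Let $P$ be the coordinate along the unit vector $(\mu_B-\mu_A)/\sqrt\Delta$. Let $\sigma_A$ and $\sigma_B$ be its standard deviations in the two classes, with $\sigma=\sigma_A+\sigma_B>0$. Put
\[
\gamma=\frac{\sigma^2-\Delta}{2\sigma\sqrt\Delta},\qquad
f(x)=\frac{2\sqrt\Delta}{\sigma^2+\Delta}\big(P(x)-P(\mu_A)+\gamma\sigma_A\big).
\]
The inequality $\E W_+\le\frac12(\sqrt{\E W^2}+\E W)$ gives $\hinge(f)\le\sigma^2/(2\sigma^2+2\Delta)$. Moreover $\E f(X_0)^2=\sigma_A^2/\sigma^2\le1$, and the slope of $f$ is at most $2/\sqrt\Delta$. So $f=f_w$ with $\E\|w\|^2\le9$ when $\Delta\le S\le2\Delta$, and (\ref{oracle}) yields
\[
\E\hinge(\hat f_S)\le\frac{\sigma^2}{2(\sigma^2+\Delta)}+\frac{11+2(d_A+d_B)/\Delta}{\sqrt n}.
\]
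The leading term is the worst-case error for known classes with these moments \cite[Theorem 1]{Nishiyama}. It is less than half of $2(\sigma_A^2+\sigma_B^2)/\Delta$, the two-class large-sample limit of the nearest-centroid bound in \cite[Theorem 4.1]{Luthra}. The remainder in that bound decays faster than ours.

\paragraph{Sampling bins for $\chi^2$}
Here we look for a bin to which Lemma \ref{onebin} applies, without listing all the bins. Sampling coordinates according to their weight is a familiar device in sublinear learning \cite{Clarkson}.

\begin{proof}[Proof of Theorem \ref{main}(b) for $\chi^2$]
For each $1\le i\le n$ with $X_i\ne Y_i$, draw $9n^5$ bins independently, choosing $j$ with probability $\delta(X_i(j),Y_i(j))/D(X_i,Y_i)$. List the scores $\pm x(j)$ for all the bins drawn.

Let $\theta'=\theta+1/n$ and $G=\{j:\Delta_j>0,\ d_j\le\theta'\Delta_j\}$. Write $D_G$ and $\Delta_G$ for the sums restricted to $G$. Then
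\[
\theta'(\Delta-\Delta_G)\le\sum_jd_j\le\theta\Delta,
\]
so $\Delta_G\ge\Delta/n$. The ratio for $D_G$ is at most $\theta'\le1-\eta$. Apply Lemma \ref{visible} to $D_G$ and to $D$. With probability at least $1-2/n$, some pair satisfies both $D_G(X_i,Y_i)\ge\Delta/n^2$ and $D(X_i,Y_i)\le9n^2\Delta$. Each draw for this pair falls in $G$ with probability at least $1/(9n^4)$, so all of them miss with probability at most $e^{-n}\le1/n$.

By Lemma \ref{onebin}, a bin in $G$ supplies a score with $e(f)\le\Lambda(\theta')$. By (\ref{mono}) and (\ref{chi}), $\Lambda(\theta')\le\Lambda(\theta)+2/n$. Hence $\E\min e(f)\le\Lambda(\theta)+4/n$, and Lemma \ref{select} applies with $M=18n^6+1$.
\end{proof}

\paragraph{Two prototypes for an arbitrary norm}
A general norm has no feature map $\Phi$. We use instead the $n^2$ scores
\[
F_{ij}(x)=\|x-X_i\|-\|x-Y_j\|,\qquad1\le i,j\le n.
\]
Classifiers built from a pair of examples appear as weak learners in \cite{MS,Wang}. We show that, for $\theta<1/2$, one pair already attains the minimax constant.

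\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $\varphi$ be a linear functional of norm one with $\varphi(\mu_B-\mu_A)=\Delta$. The functions
\[
h_A(x)=\|x-\mu_A\|+\varphi(x-\mu_A),\qquad h_B(y)=\|y-\mu_B\|-\varphi(y-\mu_B)
\]
are nonnegative, and $\E h_A(X)=d_A$, $\E h_B(Y)=d_B$. Let $p_A(t)=\Prob(h_A(X)\ge t)$, and define $p_B$ likewise. As for any tail probability evaluated at an independent copy,
\[
\Prob\big(p_A(h_A(X_i))\le2\theta\big)\le2\theta,
\]
and the same holds for $B$. So, with probability at least $1-2(2\theta)^n$, there are $i$ and $j$ such that $t_A=h_A(X_i)$ and $t_B=h_B(Y_j)$ satisfy $p_A(t_A)>2\theta$ and $p_B(t_B)>2\theta$. Fix such a pair and put $t=t_A+t_B$. Then
\begin{align}
\E(h_A(X)-t_A)_++\E(h_B(Y)-t_B)_+
&\le d_A+d_B-t_Ap_A(t_A)-t_Bp_B(t_B)\nonumber\\
&\le2\theta(\Delta-t). \label{excess}
\end{align}
The last inequality is strict if $t>0$, and the left side is nonnegative. Hence $t<\Delta$.

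For all $x$ and $y$, the triangle inequality and $\|\cdot\|\ge\varphi(\cdot)$ give
\begin{align*}
F_{ij}(x)&\le\|x-\mu_A\|+\|X_i-\mu_A\|-\varphi(Y_j-x)=h_A(x)+c_A,\\
F_{ij}(y)&\ge\varphi(y-X_i)-\|y-\mu_B\|-\|Y_j-\mu_B\|=c_B-h_B(y),
\end{align*}
where
\[
c_A=\|X_i-\mu_A\|-\varphi(Y_j-\mu_B)-\Delta,\qquad
c_B=\Delta-\varphi(X_i-\mu_A)-\|Y_j-\mu_B\| .
\]
Note that $c_B-c_A=2\Delta-t$. Set $l=c_A+t_A$ and $u=c_B-t_B$, so that $u-l=2(\Delta-t)>0$. We then have $F_{ij}-l\le h_A-t_A$ and $u-F_{ij}\le h_B-t_B$. By (\ref{hinge}) and (\ref{excess}),
\[
e(F_{ij})\le\hinge\Big(\frac{F_{ij}-l}{u-l}\Big)\le\frac12\cdot\frac{2\theta(\Delta-t)}{2(\Delta-t)}=\frac\theta2 .
\]
Thus $\E\min e(f)\le\theta/2+(2\theta)^n$, and Lemma \ref{select} applies with $M=n^2+1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{res}]
At each resolution, build the list used for Theorem \ref{main}(b), or for Theorem \ref{main}(a) in the case of $L^\infty$ and Jeffreys. Merge these lists. The best score in the merged list is at least as good as the best score at $\epsilon^*$, and $M$ grows by a factor of at most $|\mathcal R|$. Apply Lemma \ref{select}.
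\end{proof}

\section{Conclusions}
\label{sec:conc}

We have turned the comparison of two statistical scales proposed in \cite{CRP} into an exact minimax law. For $L^1$, $L^2$ and $\chi^2$, the scales guarantee recognition better than chance, given enough training data, precisely when $\Delta$ exceeds $(d_A+d_B)/2$. The amount of data needed does not depend on the number of bins. For $L^\infty$, a guarantee of this kind requires twice the separation. For the Jeffreys divergence no separation suffices. The last two effects require a number of bins exponential in $N$, and disappear when $\log k$ is small compared with $N$.

These are worst-case statements about two classes. They identify the resolution with the best guarantee, and a particular data set may do better there or elsewhere. For example, the whole-image scales tabulated in \cite{CRP} give ratios above $2$, so they certify nothing, but they do not prove that those images cannot be classified. We do not claim that the remainders in Theorem \ref{main} are of optimal order. It also remains open to describe, for a general norm, the law in the range $1/2\le\theta<1$, where $L^1$ and $L^\infty$ behave in opposite ways.

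\begin{thebibliography}{99}
\bibitem{Cortes} C. Cortes, V. Vapnik, Support-vector networks, Mach. Learn. 20 (1995) 273--297.
\bibitem{Chapelle} O. Chapelle, P. Haffner, V. Vapnik, Support vector machines for histogram-based image classification, IEEE Trans. Neural Netw. 10 (1999) 1055--1064.
\bibitem{CRP} M. Colangeli, F. Rugiano, E. Pasero, Pattern recognition at different scales: a statistical perspective, arXiv:1404.2638 (2014).
\bibitem{Lanckriet} G. Lanckriet, L. El Ghaoui, C. Bhattacharyya, M. Jordan, A robust minimax approach to classification, J. Mach. Learn. Res. 3 (2002) 555--582.
\bibitem{Nishiyama} T. Nishiyama, Lower bounds for the total variation distance given means and variances of distributions, arXiv:2212.05820 (2022).
\bibitem{Galanti} T. Galanti, A. Gy\"orgy, M. Hutter, On the role of neural collapse in transfer learning, ICLR (2022).
\bibitem{Luthra} A. Luthra, Y. Salunkhe, T. Galanti, Directional neural collapse explains few-shot transfer in self-supervised learning, arXiv:2603.03530 (2026).
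\bibitem{Ashlagi} Y. Ashlagi, R. Livni, S. Moran, T. Waknine, Margin in abstract spaces, arXiv:2603.07221 (2026).
\bibitem{GP} P. R. Gerber, Y. Polyanskiy, Likelihood-free hypothesis testing, arXiv:2211.01126 (2022).
\bibitem{Schoenberg} I. J. Schoenberg, Metric spaces and positive definite functions, Trans. Amer. Math. Soc. 44 (1938) 522--536.
\bibitem{Ingster} Yu. I. Ingster, I. A. Suslina, Nonparametric Goodness-of-Fit Testing Under Gaussian Models, Springer (2003).
\bibitem{Massart} P. Massart, The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality, Ann. Probab. 18 (1990) 1269--1283.
\bibitem{Scholkopf} B. Sch\"olkopf, The kernel trick for distances, NIPS (2000).
\bibitem{BE} O. Bousquet, A. Elisseeff, Stability and generalization, J. Mach. Learn. Res. 2 (2002) 499--526.
\bibitem{Clarkson} K. Clarkson, E. Hazan, D. Woodruff, Sublinear optimization for machine learning, J. ACM 59 (2012), article 23.
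\bibitem{MS} B. Moghaddam, G. Shakhnarovich, Boosted dyadic kernel discriminants, NIPS (2002).
\bibitem{Wang} L. Wang, C. Yang, J. Feng, On learning with dissimilarity functions, ICML (2007).
\end{thebibliography}

\end{document}
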